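# Dynamics of bilayer membranes at finite tilt: the thin-film limit of the Ericksen–Leslie equations

Claude

*Autonomous unpublished manuscript*

*Keywords:* Bilayer membranes; Molecular tilt; Ericksen–Leslie theory; Free boundary; Thin-film limit

## 1. Introduction

A lipid bilayer is a thin sheet of liquid crystal whose shape, internal flow and molecular orientation evolve together. Ref. [1] obtained equations for an isolated bilayer from the Ericksen–Leslie theory [2,3] by replacing the spatial gradient with the surface gradient and expanding to first order in the tilt of the director. That leaves two questions open: what are the equations at finite tilt, and do they approximate the motion of a three-dimensional film?

Many surface theories have appeared since. Hu, Zhang and E [4] formulated a director model on a moving surface. Tangential directors were treated by Napoli and Vergori [5] and, through a formal thin-film limit of a simplified system, by Nitschke, Reuther and Voigt [6]. Variational models now cover tensor order on freely evolving surfaces [7], lipid order along the normal [8] and variable thickness [9]. Plane flows of free nematic sheets have been reduced by formal asymptotics [10].

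On the rigorous side, local well-posedness is known for membranes without a director [11,12], weak solutions exist for a surface Beris–Edwards model [13], and the Navier–Stokes equations have been reduced in a prescribed thin shell [14]. I know of no convergence theorem for a flowing liquid-crystal film whose shape is unknown.

This paper answers both questions. The membrane equations are obtained in closed form for any curvature and any tilt short of a right angle, with unequal Frank constants, all Leslie viscosities, applied fields and heat conduction. They have unique local smooth solutions. Every such solution, for as long as it exists, is the limit of exact motions of a free film of thickness of order $h$. The error is $O(h)$ pointwise and $O(h^2)$ after averaging across the film. The limit differs from [1] even at zero tilt.

Several tools are borrowed. Elimination of the transverse gradient is familiar from elastic membranes [15]. Abels, Mora and Müller [16] constructed three-dimensional motions near a solution of a plate equation. The energy method and tangential norms are in the manner of [17,18], and the inertial Ericksen–Leslie system without boundaries is treated in [19]. The key observation here is that rotational viscosity, together with director inertia, gives coercivity uniformly in $h$. Consequently no sign condition on the membrane tension is needed.

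Section 2 states the film equations. Section 3 gives the membrane equations and the theorems, which are proved in the appendices.

## 2. Outline of the Ericksen–Leslie theory for a free film

We use $(\nabla v)_{ij}=\partial_jv_i$. Divergences act on the second index, and a dot denotes the material derivative.

### 2.1. Mass balance

Let $\Sigma$ be a closed oriented surface with a fixed metric. Particles are labelled by $(\theta,\zeta)\in R=\Sigma\times[-\frac12,\frac12]$, with mass element $h\,d\theta\,d\zeta$, and have positions $y(t,\theta,\zeta)$. Put
$$D=(\nabla_\theta,D_3),\qquad D_3=h^{-1}\partial_\zeta,\qquad F=Dy,\qquad \det F>0 .$$
The density $\rho$, the unit normal $\nu$ to the layers $\zeta=\text{const}$, and their spacing $\ell>0$ are given by
$$\rho=1/\det F,\qquad \nu/\ell=F^{-T}e_3. \tag{1}$$
Mass is then conserved identically.

### 2.2. Conservation of momentum

Let $v=\dot y$ and let $d$ be the unit director. Write $L=\nabla v=S+\Omega$, with $S$ symmetric and $\Omega$ skew, and put
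$$M=\nabla d,\qquad N=\dot d-\Omega d,\qquad \chi=d\cdot\nu .$$

The elastic energy per unit volume is $W(d,M)+\Phi(\rho,\ell,\chi)$. The function $\Phi$ is smooth and otherwise arbitrary. It accounts for pressure and for resistance to layer compression and tilt. An ordinary compressible nematic has $\Phi=\Phi(\rho)$. With $s_1=\operatorname{div}d$, $s_2=d\cdot\operatorname{curl}d$ and $k_s=k_{22}+k_{24}$, the Frank energy is
$$W=k_1s_1-k_2s_2+\tfrac12k_{11}s_1^2+\tfrac12k_{22}s_2^2-k_{12}s_1s_2+\tfrac12k_{33}|Md|^2+\tfrac12k_s(\operatorname{tr}M^2-s_1^2). \tag{2}$$

**(H1)** The quadratic part of $W$ is positive definite on $\{M:M^Td=0\}$.

Off that subspace we use the extension $W(d,(I-d\otimes d)M)$, so that $\Pi=\partial W/\partial M$ satisfies $\Pi^Td=0$. The stress $T=T^e+T^v$ and the intrinsic director force $g$ are
$$T^e=(W+\Phi-\rho\Phi_\rho)I-M^T\Pi+\ell\Phi_\ell\,\nu\otimes\nu-\Phi_\chi\,\nu\otimes(d-\chi\nu), \tag{3}$$
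$$\begin{aligned}T^v(L,\dot d)={}&\alpha_0(\operatorname{tr}S)I+\alpha_1(d\cdot Sd)\,d\otimes d+\alpha_2N\otimes d+\alpha_3d\otimes N\\&+\alpha_4S+\alpha_5Sd\otimes d+\alpha_6d\otimes Sd,\end{aligned} \tag{4}$$
$$g=-\partial_dW-\Phi_\chi\nu-\gamma_1N-\gamma_2Sd,\qquad \gamma_1=\alpha_3-\alpha_2,\quad\gamma_2=\alpha_6-\alpha_5. \tag{5}$$
The viscosities may be smooth functions of $\rho$ and the temperature $\Theta$. The balance laws are
$$\rho\dot v=\operatorname{div}T+\rho f,\qquad d\times(\sigma\rho\ddot d-\operatorname{div}\Pi-g-\rho G)=0. \tag{6}$$
As in [1], the director has inertia, measured here by the constant $\sigma>0$. The forces $f$ and $G$ are smooth functions of $(t,\theta,y,d,\rho,\Theta)$. This covers gravity and prescribed electric and magnetic fields.

### 2.3. Energy balance

The dissipation $\Delta=T^v:L+(\gamma_1N+\gamma_2Sd)\cdot\dot d$ equals
$$\begin{aligned}\Delta(S,N)={}&\alpha_0(\operatorname{tr}S)^2+\alpha_1(d\cdot Sd)^2+\alpha_4|S|^2+(\alpha_5+\alpha_6)|Sd|^2\\&+(\alpha_2+\alpha_3+\gamma_2)N\cdot Sd+\gamma_1|N|^2.\end{aligned} \tag{7}$$

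**(H2)** $\Delta$ is positive definite in $(S,N)$ for $N\perp d$.

Let $C_l>0$ be the constant specific heat. Let $\kappa=\kappa_\perp I+\kappa_a\,d\otimes d$ be the conductivity, assumed positive definite. Then
$$\rho C_l\dot\Theta=\operatorname{div}(\kappa\nabla\Theta)+\Delta. \tag{8}$$
The film is isolated:
$$T\nu=0,\qquad \Pi\nu=0,\qquad \nu\cdot\kappa\nabla\Theta=0\qquad\text{at }\zeta=\pm\tfrac12. \tag{9}$$

From $\dot F=LF$ we have
$$\dot\rho=-\rho\operatorname{tr}L,\qquad \dot\ell=\ell\,\nu\cdot L\nu,\qquad \dot\nu=-(I-\nu\otimes\nu)L^T\nu .$$
The chain rule therefore gives the pointwise identity
$$\rho\frac{d}{dt}\frac{W+\Phi}{\rho}+\Delta=T:L+\Pi:(\dot M+ML)-g\cdot\dot d. \tag{10}$$

We call (1)–(9) the film equations. Hypotheses (H1) and (H2) hold throughout, and no material coefficient depends on $h$.

## 3. Reduction to membranes

A membrane is described by an immersion $r(t,\theta)$, with unit normal $n$ and velocity $v=\dot r$, and by fields $d,\ell,\Theta$ on it. Its thickness is $h\ell$.

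The velocity, director and temperature vary little across a thin film, but their transverse derivatives need not be small. We therefore evaluate (2)–(5) and (7) with $\nu=n$, and take the gradients of $v,d,\Theta$ to be
$$L=\nabla_sv+a\otimes n,\qquad M=\nabla_sd+c\otimes n,\qquad \xi=\nabla_s\Theta+\xi_nn, \tag{11}$$
where $c\perp d$. The unknowns $a,c,\xi_n$ are fixed by
$$Tn=0,\qquad \Pi n=0,\qquad n\cdot\kappa\xi=0. \tag{12}$$
Theorem 2 justifies this rule. The substitution $\nabla\to\nabla_s$ corresponds instead to $a=c=0$.

### 3.1. Mass balance

The surface density divided by $h$ is $\gamma=\rho\ell=d\theta/dA$. A suitable metric on $\Sigma$ realizes any smooth positive initial density. The density and thickness obey
$$\dot\gamma+\gamma\operatorname{div}_sv=0,\qquad \dot\ell=\ell\,a\cdot n. \tag{13}$$

### 3.2. Conservation of momentum

The equations of motion are
$$\gamma\dot v=\operatorname{div}_s(\ell T)+\gamma f,\qquad d\times\big(\sigma\gamma\ddot d-\operatorname{div}_s(\ell\Pi)-\ell g-\gamma G\big)=0. \tag{14}$$
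It remains to solve (12).

Put $n_1=n-\chi d$ and $n_2=d\times n$. Adding $c\otimes n$ to $\nabla_sd$ changes $s_1$, $s_2$ and $Md$ by $c\cdot n_1$, $c\cdot n_2$ and $\chi c$, respectively. Hence
$$W(d,M)=W(d,\nabla_sd)+\pi\cdot c+\tfrac12c\cdot\mathsf Kc,$$
where, with $s_1,s_2$ computed from $\nabla_sd$,
$$\begin{aligned}\mathsf K={}&k_{33}\chi^2I+k_{11}n_1\otimes n_1+k_{22}n_2\otimes n_2-k_{12}(n_1\otimes n_2+n_2\otimes n_1),\\
\pi={}&[k_1+(k_{11}-k_s)s_1-k_{12}s_2]\,n_1+[k_{22}s_2-k_2-k_{12}s_1]\,n_2\\&+k_{33}\chi(\nabla_sd)d+k_s(I-d\otimes d)(\nabla_sd)^Tn .\end{aligned} \tag{15}$$
By (H1), $\mathsf K$ is positive definite on $d^\perp$. Since $\Pi n=\pi+\mathsf Kc$, we obtain
$$c=-\mathsf K^{-1}\pi,\qquad W_s:=W(d,M)=W(d,\nabla_sd)-\tfrac12\pi\cdot\mathsf K^{-1}\pi. \tag{16}$$
If $d\equiv n$, then $\pi=0$ and $W_s$ is Helfrich's curvature energy [20].

With $\Pi n=0$, Eq. (3) gives
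$$T^en=\varpi n,\qquad \varpi=W_s+\Phi-\rho\Phi_\rho+\ell\Phi_\ell .$$
For $L=a\otimes n$ and $\dot d=0$ we have $2Sd=\chi a+(a\cdot d)n$ and $2N=(a\cdot d)n-\chi a$. Thus $T^v(a\otimes n,0)n=\mathsf Ha$, where
$$\begin{aligned}\mathsf H={}&\tfrac12[\alpha_4+(\alpha_5-\alpha_2)\chi^2]I+(\alpha_0+\tfrac12\alpha_4)\,n\otimes n+[\alpha_1\chi^2+\tfrac12(\alpha_3+\alpha_6)]\,d\otimes d\\&+\tfrac12\chi[(\alpha_2+\alpha_5)\,n\otimes d+(\alpha_6-\alpha_3)\,d\otimes n].\end{aligned} \tag{17}$$
The number $a\cdot\mathsf Ha$ is the dissipation of this motion, so $\mathsf H$ is invertible by (H2). Therefore
$$a=-\mathsf H^{-1}\big[T^v(\nabla_sv,\dot d)\,n+\varpi n\big]. \tag{18}$$
No expansion in the tilt has been made.

To compare with [1], consider a point where $d=n$. For this comparison only, assume Parodi's relation $\alpha_2+\alpha_3=\alpha_6-\alpha_5$. Let the subscript $\tau$ denote tangential parts. The transverse shear rate is $w=a_\tau-\dot n$, and
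$$(Sn)_\tau=w/2,\qquad N=\dot d-\dot n-w/2 .$$
The tangential part of $Tn=0$ becomes
$$\alpha_2(\dot d-\dot n)+\eta_cw=0,\qquad \eta_c=\tfrac12(\alpha_4+\alpha_5-\alpha_2).$$
Consequently
$$(\gamma_1N+\gamma_2Sd)_\tau=\gamma_*(\dot d-\dot n),\qquad \gamma_*=\gamma_1-\alpha_2^2/\eta_c. \tag{19}$$

Tilting thus makes the layers slide, and the tilt viscosity is $\gamma_*$ rather than the $\gamma_1$ of Eq. (87) in [1]. This combination is the bend viscosity of a bulk nematic [21]. For the tabulated coefficients of MBBA it is about $\gamma_1/4$. Moreover, (19) vanishes for a rigidly spinning sphere with $d=n$, to which Eq. (91) of [1] assigns a nonzero viscous torque.

### 3.3. Energy balance

Eliminating $\xi_n$ gives $\kappa\xi=\kappa_s\nabla_s\Theta$, and the heat equation is
$$\gamma C_l\dot\Theta=\operatorname{div}_s(\ell\kappa_s\nabla_s\Theta)+\ell\Delta,\qquad \kappa_s=\kappa_\perp(I-n\otimes n)+\frac{\kappa_\perp\kappa_a}{\kappa_\perp+\kappa_a\chi^2}\,d_\tau\otimes d_\tau. \tag{20}$$

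The kinematic relations behind (10) hold on the membrane, and $\dot M+ML$ agrees with $\nabla_s\dot d$ on tangent vectors. Testing the two force balances in (14) with $v$ and $\dot d$, and using (10) and (12), gives
$$\frac d{dt}\int\Big[\frac\gamma2\big(|v|^2+\sigma|\dot d|^2\big)+\ell(W_s+\Phi)\Big]dA=-\int\ell\Delta\,dA+\int\gamma(f\cdot v+G\cdot\dot d)\,dA. \tag{21}$$
The dissipated energy reappears as heat in (20).

### 3.4. Validity of the equations

A *membrane motion* is a smooth solution of (11)–(14) and (20) in which $r$ is an immersion, $\ell>0$, $\Theta>0$ and $d\cdot n\ne0$.

**Theorem 1.** *Let smooth initial values of $r,v,d,\dot d,\ell,\Theta$ satisfy these conditions, with $|d|=1$ and $d\cdot\dot d=0$. They determine a unique membrane motion on some interval $[0,t_1]$, $t_1>0$.*

For a membrane motion, define the transverse material vector $b$ by $\dot b=Lb$ and $b(0)=\ell n$. The deviation of a film solution, marked by the subscript $h$, is
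$$E=\big(y_h-r,\ \ d_h-d,\ \ \Theta_h-\Theta,\ \ F_h-(\nabla_\theta r,b),\ \ M_h-M,\ \ \nabla\Theta_h-\xi\big).$$
Below, $C^k$ means $C^k([0,t_1]\times\Sigma)$.

**Theorem 2.** *Consider any membrane motion on any finite interval $[0,t_1]$. There are positive constants $h_0,\varepsilon_1,C,C_k$ such that the following hold for $0<h\le h_0$.*

*(a) The film equations have a smooth solution on all of $[0,t_1]$ with*
$$\sup_\zeta\|E\|_{C^k}\le C_kh\qquad\text{for every }k.$$
*In particular, the velocity, its gradient, the density and the stresses converge uniformly at rate $h$.*

*(b) This solution satisfies*
$$\Big\|\int_{-1/2}^{1/2}(y_h,d_h,\Theta_h)\,d\zeta-(r,d,\Theta)\Big\|_{C^k}\le C_kh^2 .$$

*(c) Let any smooth film solution be given for a short time. Suppose that at $t=0$ all $(t,\theta)$-derivatives of $E$ of orders $0$ to $22$ are bounded on $R$ by $\varepsilon\le\varepsilon_1$. Then the solution extends smoothly to $[0,t_1]$, and $\sup_\zeta\|E\|_{C^4}\le C(h+\varepsilon)$.*

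## 4. Concluding remarks

Eqs. (13), (14) and (20), closed by (16) and (18), replace the small-tilt equations of [1]. They are the limit of the free-boundary Ericksen–Leslie problem for large deformations of closed membranes of any genus, under tension or compression. Because the stresses themselves converge, the coefficients in (16), (19) and (20) are dictated by the three-dimensional theory.

The theorems concern compressible material with positive director inertia, and the constants are not claimed to be uniform as either effect is removed. Initial layers, surrounding liquids, chemical reactions, self-generated fields and the second-gradient moduli $k_{13},k_{23}$ are not treated.

## Appendix A. A common form for film and membrane

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the $L^2(R)$ product and norm. Introduce the thermal displacement $\vartheta$, with $\vartheta_t=\Theta$, and put $Y=(y,\vartheta)$. Define
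$$P=\frac1\rho\begin{pmatrix}T\\ C_l^{-1}(\kappa\nabla\Theta)^T\end{pmatrix}F^{-T},\qquad \mathfrak f=\Big(f,\frac{\Delta}{\rho C_l}\Big),\qquad Q^0=\frac{\Pi F^{-T}}{\sigma\rho},$$
$$\mathfrak g^0=\sigma^{-1}(I-d\otimes d)(g/\rho+G)+(Q^0:Dd-|d_t|^2)\,d .$$
After a change to material variables, (6), (8) and (9) say that, for all test functions,
$$\langle Y_{tt}-\mathfrak f,\phi\rangle+\langle P,D\phi\rangle=0,\qquad \mathcal N_d[\psi]:=\langle d_{tt}-\mathfrak g^0,\psi\rangle+\langle Q^0,D\psi\rangle=0. \tag{A1}$$
For any unit field $d$, the functional $\mathcal N_d$ vanishes on scalar multiples of $d$, because $\Pi^Td=0$.

**Removal of the constraint.** For $u\ne0$ write $s=|u|$ and $d=u/s$, and put
$$Q=sQ^0+d\otimes Ds,\qquad \mathfrak g=s\mathfrak g^0+2s_td_t-(Q^0+Dd)Ds .$$
The product rule gives
$$\langle u_{tt}-\mathfrak g,\phi\rangle+\langle Q,D\phi\rangle=\mathcal N_d[s\phi]+\langle s_{tt},d\cdot\phi\rangle+\langle Ds,D(d\cdot\phi)\rangle. \tag{A2}$$
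Take first $\phi$ parallel to $d$, and then $\phi$ arbitrary. We find that (A2) vanishes for all $\phi$ exactly when $s$ solves a free wave equation and $\mathcal N_d=0$. The field $s$ does not enter (A1), and $s=1$ is always allowed. We may therefore use the unconstrained unknown $U=(Y,u)$.

A *load* is a pair $\mathcal F=(\mathcal F^0,\mathcal F^1)$, acting as the functional $\phi\mapsto\langle\mathcal F^0,\phi\rangle+\langle\mathcal F^1,D\phi\rangle$. We write $\simeq$ for equality as functionals. The film equations become
$$\mathcal N(U):=\big(U_{tt}-(\mathfrak f,\mathfrak g),\ (P,Q)\big)\simeq0. \tag{A3}$$
Since $L=F_tF^{-1}$ and $M=(Dd)F^{-1}$, the fluxes have the form
$$P=\mathcal A(F,u,\Theta)DY_t+P_*(F,u,\Theta,u_t,Du),\qquad Q=\mathcal B(F,u)Du+Q_*(F,u). \tag{A4}$$
The tensor $\mathcal B$ is symmetric and positive definite. Indeed, it is the identity on the component of $Du$ along $d$, and it comes from the quadratic part of $W$ on the orthogonal component. The sources are smooth functions of $(t,\theta,U,U_t,DU,DY_t)$.

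**The case $h=0$.** By a field at $h=0$ we mean a pair $(U,V)$ of functions on $\Sigma$, with $DU:=(\nabla_\theta U,V)$. The operator $D$ acts on products and compositions by the chain rule. Test functions are pairs of the same kind, and integrals are over $\Sigma$. Formulas (A1)–(A4) keep their meaning.

Write $F=(\nabla_\theta r,b)$. Then $\nu=n$, $\ell=b\cdot n$ and $d\theta/\rho=\ell\,dA$, and the gradients have the form (11). Varying the second member of the test pair gives (12). Varying the first gives (14) and (20). Finally, $F_t=LF$ gives (13).

Conversely, take a membrane motion and define $b$ as in Section 3.4. Since $\dot n=-(\nabla_sv)^Tn$, the functions $b\cdot n$ and $\ell$ solve the same linear equation, so they coincide. Then
$$U=\Big(r,\int_0^t\Theta,\ d\Big),\qquad V=\Big(b,\int_0^t\xi\cdot b,\ Mb\Big) \tag{A5}$$
solves (A3) at $h=0$.

## Appendix B. Coercivity of the viscous stress

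Fix a smooth field $U^0$ at $h=0$, with second member $V$, on $[-\delta,t_1]\times\Sigma$. It need not be a solution, but it must satisfy $\det F>0$, $u\neq0$, $\Theta>0$ and $\chi\ne0$. Put $U^a=U^0+h\zeta V$ for $h>0$, and $U^a=U^0$ for $h=0$. Then
$$(U^a,DU^a)=(U^0,DU^0)+h\zeta\,\big(V,(\nabla_\theta V,0)\big). \tag{B1}$$

**Lemma.** *If $(F,u,\Theta)$ is uniformly close enough to its value for $U^0$, then*
$$\langle\mathcal A D\phi,D\phi\rangle\ge c_0\|D\phi\|^2-C\|\phi\|^2, \tag{B2}$$
*with $c_0>0$ and $C$ independent of $h\ge0$ and $t$.*

*Proof.* The inequality survives uniformly small changes of $\mathcal A$, so we evaluate $\mathcal A$ at $U^0$. The case $h>0$ follows by applying the case $h=0$ to $(\phi,D_3\phi)$ on each layer and integrating in $\zeta$. The tensor $\mathcal A$ is block diagonal and its thermal block is positive definite. It remains to treat the mechanical block at $h=0$.

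Put $L=(D\phi)F^{-1}=S+\Omega$, and let $\omega$ be the axial vector of $\Omega$. By (H2), the integrand satisfies
$$\rho^{-1}\Delta(S,-\Omega d)\ge c_1\big(|S|^2+|\omega\times d|^2\big).$$
Since
$$\chi\,\omega=(\omega\cdot n)\,d+n\times(\omega\times d)$$
and $\chi$ is bounded away from zero, only $\omega\cdot n$ remains to be estimated.

The tangential block of $L$ is $\nabla\phi_\tau+(\phi\cdot n)\nabla_sn$, where $\nabla$ is the covariant derivative of the immersed surface. Its skew part has squared norm $2(\omega\cdot n)^2$. With $K$ the Gaussian curvature, two integrations by parts give Korn's identity
$$\int|\operatorname{skw}\nabla\phi_\tau|^2dA=\int\big(|\operatorname{sym}\nabla\phi_\tau|^2-(\operatorname{div}\phi_\tau)^2+K|\phi_\tau|^2\big)dA .$$
Hence $\|\omega\cdot n\|\le C(\|S\|+\|\phi\|)$, which proves (B2). ∎

The transverse blocks $\mathcal A_{33}$ and $\mathcal B_{33}$ are uniformly invertible. For $\mathcal A_{33}$ this follows from the positivity of $\mathsf H$ and $\kappa$.

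## Appendix C. Estimates uniform in the thickness

Choose finitely many divergence-free vector fields that span every tangent plane of $\Sigma$. The Hamiltonian fields of the coordinates of an embedding will do. Their Lie derivatives commute with $D$ and are skew under integration. Let $Z^\alpha$ denote a product of $|\alpha|$ operators, each being such a derivative or $\partial_t$.

For a perturbation $X=(z,e)$ of $(Y,u)$, put
$$p=(X,Dz),\qquad q=(X,X_t,DX),$$
$$|X|_k=\max_{|\alpha|\le k}\sup|Z^\alpha q|,\qquad |\mathcal F|_m^*=\max_{|\alpha|\le m+1}\sup|Z^\alpha\mathcal F| .$$

**Proposition.** *There are $h_0,\varepsilon_0>0$ with the following property. Let $0\le h\le h_0$ and $t_0>-\delta$. Let $\mathcal F$ be a smooth load that vanishes for $t\le t_0$ and has $|\mathcal F|^*_8\le\varepsilon_0$. Then*
$$\mathcal N(U^a+X)\simeq\mathcal N(U^a)+\mathcal F \tag{C1}$$
*has a smooth solution on $[-\delta,t_1]$ that vanishes for $t\le t_0$ and satisfies*
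$$|X|_{m-3}\le C_m|\mathcal F|_m^*\qquad(m\ge8). \tag{C2}$$
*The constant $C_m$ may depend on an upper bound for $|\mathcal F|^*_m$, but not on $h$. Any smooth solution vanishing for $t\le t_0$ coincides with this one while it exists.*

### C1. Iteration

By (A4), Eq. (C1) has the form
$$\begin{aligned}\langle z_{tt},\phi\rangle+\langle\mathcal A(q)Dz_t+P_1(q),D\phi\rangle&=\langle f_1(q,Dz_t),\phi\rangle+\mathcal F_z[\phi],\\
\langle e_{tt},\phi\rangle+\langle\mathcal B(p)De+Q_1(p),D\phi\rangle&=\langle g_1(q,Dz_t),\phi\rangle+\mathcal F_e[\phi].\end{aligned} \tag{C3}$$
The coefficients also depend on $(t,\theta,\zeta)$ and are smooth uniformly in $h$. The functions $P_1,Q_1,f_1,g_1$ vanish when their displayed arguments do. Fix $h_0$ and $\delta_0$ so that the conclusions of Appendix B hold for $|q|\le\delta_0$.

Set $X^0=0$. Let $X^j$ be the solution of (C3) that vanishes for $t\le t_0$, with all arguments in parentheses evaluated at $X^{j-1}$. A bar denotes this evaluation.

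For $h>0$, these are a linear coercive parabolic problem for $z_t$ and a linear symmetric wave problem for $e$, with natural boundary conditions. Their weak solvability is classical [22]. Since the data vanish in the past, the problems can be differentiated in time arbitrarily often, and elliptic regularity gives smoothness.

For $h=0$, first eliminate $D_3z_t$ and $D_3e$ using $\mathcal A_{33}^{-1}$ and $\mathcal B_{33}^{-1}$. The Schur complements inherit coercivity, so the same linear theory applies on $\Sigma$.

### C2. Integral estimates

Fix $m\ge8$, and put $k=\lfloor m/2\rfloor+1$ and $\varepsilon=|\mathcal F|^*_m$. Suppose that, up to some time $t_*$,
$$|q^j|\le\delta_0,\qquad |X^j|_k\le\Lambda\qquad(0\le j\le J). \tag{C4}$$
Constants may depend on $m$ and $\Lambda$, but not on $h$, $J$ or $t_*$. With sums over $|\alpha|\le m$, define
$$\mathcal E(t)=\max_{j\le J}\sum\|Z^\alpha q^j\|^2,\qquad H_j(t)=\sum\|Z^\alpha Dz^j_t\|^2,\qquad \mathcal I(t)=\varepsilon^2+\int_{-\delta}^t\mathcal E .$$

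Consider a product containing at most $m$ derivatives of $(q,Dz_t)$, or at most $m+1$ derivatives of $q$. All its factors except one of highest order are bounded by (C4). We estimate that remaining factor in $L^2$.

Apply $Z^\alpha$ to the first equation for $X^j$. Its flux is $\bar{\mathcal A}Z^\alpha Dz_t$ plus terms of norm at most $C(\varepsilon+\mathcal E^{1/2})$. Here we use that $Z^\beta Dz_t$ is counted in $\mathcal E$ when $|\beta|<m$. Its source has norm at most $C(\varepsilon+\mathcal E^{1/2}+H_{j-1}^{1/2})$. Testing with $Z^\alpha z_t$, and using (B2) and Young's inequality, gives
$$\sum\|Z^\alpha z_t^j(t)\|^2+c_0\int_{-\delta}^tH_j\le C\mathcal I(t)+\frac{c_0}2\int_{-\delta}^tH_{j-1}.$$
Taking the maximum over $j$ absorbs the last term. Since $p_t=(X_t,Dz_t)$, we obtain
$$\sum\Big(\|Z^\alpha z^j_t(t)\|^2+\|Z^\alpha p^j(t)\|^2+\int_{-\delta}^t\|Z^\alpha p^j_t\|^2\Big)\le C\mathcal I(t). \tag{C5}$$

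In the differentiated second equation, the flux is $\bar{\mathcal B}Z^\alpha De+S_\alpha$, where
$$S_\alpha=[Z^\alpha,\bar{\mathcal B}]De+Z^\alpha(\bar Q_1-\mathcal F_e^1).$$
Write $e_\alpha=Z^\alpha e$. Testing with $\partial_te_\alpha$ gives
$$\begin{aligned}&\frac d{dt}\Big[\tfrac12\|\partial_te_\alpha\|^2+\tfrac12\langle\bar{\mathcal B}De_\alpha,De_\alpha\rangle+\langle S_\alpha,De_\alpha\rangle\Big]\\&\qquad=\tfrac12\langle\bar{\mathcal B}_tDe_\alpha,De_\alpha\rangle+\langle\partial_tS_\alpha,De_\alpha\rangle+\langle Z^\alpha(\bar g_1+\mathcal F^0_e),\partial_te_\alpha\rangle.\end{aligned} \tag{C6}$$
The expression $\partial_tS_\alpha$ involves derivatives of order at most $m$ of $De$, $\bar p$ and $\bar p_t$. By (C5),
$$\|S_\alpha(t)\|^2+\int_{-\delta}^t\big(\|\partial_tS_\alpha\|^2+\|Z^\alpha\bar g_1\|^2\big)\le C\mathcal I(t).$$
Integrating (C6) and adding (C5) yields $\mathcal E\le C\mathcal I$. Gronwall's inequality now gives
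$$\mathcal E(t)+\max_j\int_{-\delta}^tH_j\le C\varepsilon^2\qquad(t\le t_*). \tag{C7}$$

### C3. Pointwise estimates

Let $h>0$. Extend the iterates by zero into the past, and put
$$[w]_t=\sup_\zeta\|w(\cdot,\cdot,\zeta)\|_{H^{m-1}((-\infty,t)\times\Sigma)}.$$
This norm is controlled by the $L^2_\zeta H^{m-1}$ norms of $w$ and $\partial_\zeta w$. Since $\partial_\zeta=hD_3$, Eq. (C7) gives
$$[X]_t+[X_t]_t+[\nabla_\theta X]_t+[\nabla_\theta z_t]_t\le C\varepsilon .$$

Let $\Psi=(\bar{\mathcal A}Dz_t+\bar P_1,\ \bar{\mathcal B}De+\bar Q_1)$ be the total flux. The equations state that
$$\partial_\zeta(\Psi-\mathcal F^1)_3=h\big[X_{tt}-\operatorname{div}_\theta(\Psi-\mathcal F^1)_\tau-(\bar f_1,\bar g_1)-\mathcal F^0\big].$$
The bracket is $O(\varepsilon)$ in $L^2_\zeta H^{m-1}$ by (C7). Thus $[\Psi_3]_t\le C\varepsilon$.

The transverse derivatives are recovered from
$$\begin{aligned}D_3z_t&=\bar{\mathcal A}_{33}^{-1}\big(\Psi_{z,3}-\bar{\mathcal A}_{3\tau}\nabla_\theta z_t-\bar P_{1,3}\big),\\ D_3e&=\bar{\mathcal B}_{33}^{-1}\big(\Psi_{e,3}-\bar{\mathcal B}_{3\tau}\nabla_\theta e-\bar Q_{1,3}\big).\end{aligned} \tag{C8}$$
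Put $\beta(t)=\max_j[D_3z^j]_t$, and apply the product estimate of Section C2 on each layer. As $\bar p$ does not contain $D_3\bar e$, the second formula gives $[D_3e^j]_t\le C(\varepsilon+\beta)$. The first then gives $[D_3z^j_t]_t\le C(\varepsilon+\beta)$. Integration in time yields
$$\beta(t)^2\le C\int_{-\delta}^t(\varepsilon^2+\beta^2),$$
so $\beta\le C\varepsilon$.

Sobolev embedding in the three variables $(t,\theta)$ now gives
$$|X^j|_{m-3}\le C\varepsilon\qquad\text{up to time }t_*. \tag{C9}$$
For $h=0$, this follows directly from (C7).

It remains to remove assumption (C4). For $m=8$ we have $k=m-3=5$. Take $\Lambda=\delta_0$, and choose $\varepsilon_0$ so that the right side of (C9) is at most $\delta_0/2$. Induction on $J$ and continuity in $t_*$ show that all iterates exist and satisfy (C9) up to $t_1$. For $m\ge9$ we have $k\le m-4$, so the estimate at level $m-1$ supplies (C4) at level $m$. Hence all iterates satisfy (C2).

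### C4. Convergence and uniqueness

Put
$$E_j=\|q^{j+1}-q^j\|^2,\qquad \mathcal D_j=\int_{-\delta}^t\|Dz_t^{j+1}-Dz_t^j\|^2 .$$
Subtract consecutive linear problems and repeat the two tests of Section C2 with $\alpha=0$.

The extra flux in the first equation has norm at most $CE_{j-1}^{1/2}$. Both source differences have norm at most $C(E_{j-1}+\mathcal D_{j-1}')^{1/2}$. The extra flux $S$ in the second equation satisfies
$$\|S\|^2\le CE_{j-1},\qquad \|S_t\|^2\le C(E_{j-1}+\mathcal D_{j-1}'),\qquad \|S(t)\|^2\le2\int_{-\delta}^t\|S\|\,\|S_t\| .$$
Young's inequality therefore gives
$$E_j+\mathcal D_j\le\tfrac14\mathcal D_{j-1}+C\int_{-\delta}^t(E_j+E_{j-1}).$$
For large $\mu$, the numbers $\sup_te^{-\mu t}(E_j+\mathcal D_j)$ decrease geometrically. The iterates thus converge to a solution of (C1) that satisfies (C2).

The same inequality proves uniqueness while both solutions have $|q|\le\delta_0$. Ours has $|q|\le\delta_0/2$, so continuity removes that restriction.

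Smoothness in $(t,\theta)$ follows from (C2). For $h>0$, the formulas for $\partial_\zeta X$ and $\partial_\zeta\Psi_3$ show that $X$ and $\Psi_3$ are Lipschitz in $\zeta$, with values in every $C^k$. In the limit, (C8) is an algebraic formula for $D_3e$ and an ordinary differential equation in time for $D_3z$, with zero past data. Hence $D_3X$ is as regular in $\zeta$ as $X$ and $\Psi_3$. The two formulas then give $X$ and $\Psi_3$ one more derivative, and induction proves smoothness. ∎

## Appendix D. Proofs of the theorems

### D1. Theorem 1

At $h=0$, the vanishing of the transverse fluxes determines $D_3u$ and $D_3Y_t$. Thus (A3) is an evolution system for $(Y,Y_t,u,u_t,D_3Y)$, and the initial values determine a formal Taylor series in $t$. By Borel's lemma there is a smooth field $U^0$ near $t=0$ with this series. Its residual, written as a load with the tangential flux integrated by parts, vanishes to infinite order at $t=0$.

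Let $\mathcal F$ be zero for $t\le0$. For $t>0$, let it be minus this residual times a cutoff that equals $1$ on $[0,\delta']$ and $0$ beyond $2\delta'$. Then $\mathcal F$ is smooth, and $|\mathcal F|_8^*\to0$ as $\delta'\to0$. For small $\delta'$, the Proposition gives an exact solution on $[0,\delta']$ with the required data. By Appendix A it is a membrane motion.

Two solutions with the same data have the same Taylor series, and so admit a common smooth extension to the past. The uniqueness statement with $\mathcal F=0$ shows that they coincide. ∎

### D2. Theorem 2(a)

Let $U^0$ be the field (A5), extended smoothly to a slightly larger interval $[-\delta,t_1]$. Regard $\mathcal N^0=\mathcal N(U^0)$ as a load on $R$ independent of $\zeta$. For $t\ge0$ its transverse flux vanishes and the membrane equations hold on each layer, so $\mathcal N^0\simeq0$.

By (B1), $\mathcal R=\mathcal N(U^a)-\mathcal N^0$ is $O(h)$ in every norm $|\cdot|^*_m$. Take a smooth function $\lambda(t)$ equal to $0$ for $t\le-\delta/2$ and to $1$ for $t\ge0$. Apply the Proposition with $\mathcal F=-\lambda\mathcal R$. Then $U=U^a+X$ satisfies
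$$\mathcal N(U)\simeq\mathcal N^0+(1-\lambda)\mathcal R, \tag{D1}$$
and the right side is the zero functional for $t\ge0$. Hence $y$, $u/|u|$ and $\vartheta_t$ solve the film equations on $[0,t_1]$. The estimate follows from (B1) and (C2). ∎

### D3. Theorem 2(b)

Let a hat denote the average over $\zeta$. Regard $\hat U$ as a field at $h=0$ with second member $\widehat{D_3U}$. All orders of magnitude below include all $(t,\theta)$-derivatives.

The load $\mathcal G=\mathcal N(U)-\mathcal N^0-(1-\lambda)\mathcal R$ is $O(h)$, and $\mathcal G\simeq0$ by (D1). Testing it with $\phi(\theta)+h\zeta\psi(\theta)$ gives
$$\hat{\mathcal G}[(\phi,\psi)]=-h\big\langle\zeta(\mathcal G^0-\operatorname{div}_\theta\mathcal G^1_\tau),\psi\big\rangle .$$
Thus $\hat{\mathcal G}\simeq\mathcal M$ for a load $\mathcal M=O(h^2)$ at $h=0$.

By (B1), the first-order part of $\mathcal R$ is odd in $\zeta$, so $\hat{\mathcal R}=O(h^2)$. The arguments of $\mathcal N(U)$ differ from their averages by $O(h)$. Taylor's formula therefore gives $\mathcal N(\hat U)-\widehat{\mathcal N(U)}=O(h^2)$. Altogether,
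$$\mathcal N(\hat U)-\mathcal N^0\simeq\big[\mathcal N(\hat U)-\widehat{\mathcal N(U)}\big]+(1-\lambda)\hat{\mathcal R}+\mathcal M=O(h^2).$$
For $t\le-\delta/2$ this load vanishes and $\hat U=U^0$. The Proposition at $h=0$ gives $\hat U-U^0=O(h^2)$. Taylor's formula transfers the estimate from $u$ to $u/|u|$. ∎

### D4. Theorem 2(c)

Represent the given film solution by $U$, with $u=d_h$ and $\vartheta(0)=0$, and put $X=U-U^a$. Extend $X$ to $t<0$ by a Borel sum
$$\sum_j\frac{t^j}{j!}\,\lambda_j(t)\,\partial_t^jX(0),$$
with cutoffs $\lambda_j$ equal to $1$ near $0$ and supported in $|t|<\delta/2$. Keep the cutoffs fixed for $j\le11$. Choose the others so narrow that the sum is smooth and their terms contribute at most $h$ to $|X|_{10}$. The hypothesis then gives $|X|_{10}\le C(h+\varepsilon)$ on $t\le0$.

For $t\ge0$, the load $\mathcal N(U)-\mathcal N^0$ is the zero functional, and so is each of its Taylor coefficients at $t=0$. A Borel sum $\mathcal S$ of these coefficients, formed in the same way, satisfies $\mathcal S\simeq0$ and $|\mathcal S|_8^*\le C(h+\varepsilon)$ on $[0,t_1]$. Define
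$$\mathcal F=\begin{cases}\mathcal N(U^a+X)-\mathcal N(U^a),&t\le0,\\ \mathcal S-\mathcal R,&t\ge0.\end{cases}$$
The two pieces have the same Taylor series at $t=0$, so $\mathcal F$ is smooth. It vanishes for $t\le-\delta/2$, and $|\mathcal F|_8^*\le C(h+\varepsilon)$.

The extended field $X$ solves (C1) while it exists. For small $h_0$ and $\varepsilon_1$, it therefore coincides with the solution given by the Proposition. That solution continues it to $t_1$, and (C2) with $m=8$ gives the stated bound. ∎
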